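\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\uhp}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
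\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[VOA-valued modular forms for Fuchsian groups]{Vertex operator algebra valued modular forms for Fuchsian groups and their Rankin--Cohen obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the modular forms with values in a quasi-vertex operator algebra $V$ for every lattice $\Gamma\subseteq\SL_2(\RR)$, every complex weight and every finite-dimensional multiplier system, unitary or not. These forms are the kernel of a lowering operator. We show that the only obstruction to lifting a vector-valued form to this kernel is a constant Rankin--Cohen bracket, and that it occurs only when $\Gamma$ is cocompact. A special case is a dimension formula conjectured by Zuevsky. For cocompact $\Gamma$ we also count the sections of the bundle of $V$ twisted by an arbitrary holomorphic vector bundle, and we describe the module $M(V)$ of $V$-valued forms over the ring $M$ of scalar forms. This module is free only when $L(1)=0$, and we compute all of its graded Betti numbers in terms of those of the residue field of $M$. Finally, we give an explicit Hecke-equivariant parametrization of $M(V)$, for cocompact groups and for $\SL_2(\ZZ)$.
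\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A vertex operator algebra (VOA) gives rise to a vector bundle on every smooth curve, whose transition functions record how states respond to a change of local coordinate \cite{FBZ}. On a quotient of the upper half-plane the coordinate changes may be taken to be fractional linear. The bundle then makes sense for any quasi-vertex operator algebra (QVOA) $V$, and its sections are modular forms with values in $V$.

For $\SL_2(\ZZ)$ these forms were described by Barake, Chuchman, Franc, Mason and Nasserden \cite[Theorems 1.1 and 1.2]{BCFMN}. They showed that the space $M(V)$ of $V$-valued modular forms is the kernel of a lowering operator $\Lambda$ on the space of $V$-valued quasi-modular forms. They also computed this kernel: the operator $P=\exp(-\frac{2\pi i}{12}E_2L(1))$ is an isomorphism $M\otimes V^{(2)}\cong M(V)$ of modules over the ring $M$ of scalar modular forms. Zuevsky \cite{Zue} carried both theorems over to lattices with a cusp. A cocompact lattice, such as the group of a compact Shimura curve, has no analog of $E_2$. For torsion-free cocompact lattices Zuevsky obtained the formula
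\begin{equation}\label{eq:zue}
\dim M_k(V)=\sum_n\dim M_{k-2n}\dim V_n-\dim L(1)V_{k/2}\qquad(k\text{ even}),
\end{equation}
and conjectured that it persists in the presence of elliptic points.

In this paper we compute the kernel of $\Lambda$ for every lattice $\Gamma$, every QVOA $V$, every weight $k\in\CC$ and every multiplier system $\rho$. Let $M_k(\rho,V)$ denote the corresponding space of forms, cf.\ Section \ref{s:qmf}. If such a form has conformal degree at most $n$, then its component of degree $n$ lies in $M_{k-2n}(\rho)\otimes V_n$. We say that the elements obtained in this way \emph{lift}, and the problem is to decide which elements do.

The answer involves Rankin--Cohen brackets in non-positive weight. Let $r\geq0$ be an integer, $f\in M_{-r}(\rho)\otimes V_n$ and $g\in M_{-r}(\rho^*)$. Contracting $\rho$ with its dual, the $r$th bracket is
\[
[f,g]_r=\sum_{i=0}^r(-1)^i\langle f^{(r-i)},g^{(i)}\rangle .
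\]
It has weight zero, so for cocompact $\Gamma$ it is a constant state in $V_n$. Here is our first main result.

\begin{thm}\label{main1}
The space $M_k(\rho,V)$ is the kernel of the lowering operator $\Lambda=\delta+L(1)$. Let $f\in M_{k-2n}(\rho)\otimes V_n$ and put $r=2n-k$.
\begin{enumerate}
\item[(a)] If $\Gamma$ has a cusp, or if $r\notin\ZZ_{\geq0}$, then $f$ lifts.
\item[(b)] If $\Gamma$ is cocompact and $r\in\ZZ_{\geq0}$, then $f$ lifts if, and only if,
\[
L(1)^{r+1}[f,g]_r=0\quad\text{for all }g\in M_{-r}(\rho^*).
\]
\end{enumerate}
Consequently, if $\Gamma$ is cocompact and $m_r(\rho)$ is the rank of the pairing $[\ ,\ ]_r$ between $M_{-r}(\rho)$ and $M_{-r}(\rho^*)$, then
\begin{equation}\label{eq:dim}
\dim M_k(\rho,V)=\sum_n\dim M_{k-2n}(\rho)\dim V_n-\sum_{r=2n-k\in\ZZ_{\geq0}}m_r(\rho)\dim L(1)^{r+1}V_n.
\end{equation}
\end{thm}

For trivial $\rho$ we have $m_0=1$ and $m_r=0$ for $r>0$. Thus \eqref{eq:zue} holds for every cocompact lattice, which proves Zuevsky's conjecture.

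The numbers $m_r(\rho)$ have a geometric meaning, and in geometric form \eqref{eq:dim} applies to any vector bundle. Let $\cV$ be the bundle of $V$, let $\omega$ be the bundle of forms of weight one, and let $E_\rho$ and $\cS_r$ be the flat bundles of the representations $\rho$ and $\Sym^r\CC^2$. Write $[E:E']$ for the largest $m$ such that $(E')^{\oplus m}$ is a direct summand of $E$ as a \emph{holomorphic} bundle.

\begin{thm}\label{main2}
Let $\Gamma$ be cocompact and let $E$ be any holomorphic vector bundle on the orbifold $\Gamma\backslash\uhp$. Then
\[
h^0(E\otimes\cV)=\sum_nh^0(E\otimes\omega^{-2n})\dim V_n-\sum_n\sum_{r\geq0}[E:\cS_r\otimes\omega^{2n-r}]\dim L(1)^{r+1}V_n .
\]
Moreover $m_r(\rho)=[E_\rho:\cS_r]$ for every representation $\rho$ of $\Gamma$.
\end{thm}

In particular $m_r(\Sym^r\CC^2)=1$, so the obstruction in Theorem \ref{main1}(b) occurs for every $r$. By uniformization, Theorem \ref{main2} covers the bundle of a VOA on any compact Riemann surface of genus at least two.

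Our third main result is the substitute for the isomorphism $P$. It concerns even weights and trivial $\rho$. For $f\in M_w$ with $w>0$ and $v\in V$ set
\[
\Phi(f\otimes v)=\sum_{i\geq0}\frac{(-1)^i}{i!\,(w)_i}f^{(i)}L(1)^iv,
\]
and set $\Phi(1\otimes v)=v$ if $L(1)v=0$.

\begin{thm}\label{main3}
Let $\Gamma$ be cocompact.
\begin{enumerate}
\item[(a)] The map $\Phi\colon(1\otimes\ker L(1))\oplus(M_+\otimes V^{(2)})\to M(V)$ is a Hecke-equivariant isomorphism of graded spaces. For $f\in M_w$ and $g\in M_\ell$ with $w,\ell>0$,
\begin{equation}\label{eq:product}
g\,\Phi(f\otimes v)=\sum_{i\geq0}\frac{\Phi([f,g]_i\otimes L(1)^iv)}{(w)_i\,(w+\ell+i-1)_i}.
\end{equation}
\item[(b)] The graded $M$-modules $M(V)$ and $M(V')$ are isomorphic if, and only if, there is a graded linear isomorphism $V\to V'$ commuting with $L(1)$. The module $M(V)$ is free if, and only if, $L(1)=0$.
\item[(c)] If the algebra $M$ needs at least four generators, then $M(V)$ has the same graded Betti numbers as $(M\otimes\ker L(1))\oplus(M_+\otimes V^{(2)}/\ker L(1))$.
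\end{enumerate}
\end{thm}

Theorem \ref{t:betti} gives the Betti numbers in the remaining case of three generators as well. The conformal vector $\nu$ of a VOA satisfies $L(1)L(-1)\nu=4\nu$. So for a VOA with $\nu\neq0$, the freeness theorem of \cite{BCFMN} holds for a lattice exactly when that lattice has a cusp.

Several of our tools are classical. The series $\Phi$ is the Cohen--Kuznetsov series \cite{Zag}, and the use of a Casimir operator to produce such lifts goes back at least to Cohen, Manin and Zagier \cite{CMZ}. Formula \eqref{eq:product} restates a known identity among derivatives and brackets, cf.\ \cite{Lan}. When $L(1)$ has a single Jordan block, our forms amount to quasi-modular forms of bounded depth, or to forms with values in a symmetric power, as studied by Kuga and Shimura \cite{KS} and Zemel \cite{Zem}. For trivial $\rho$, Theorem \ref{main1} is close to Ouled Azaiez's additive description of quasi-modular forms on cocompact groups \cite{OA}. The proof of Theorem \ref{main2} borrows from Auslander--Reiten theory the idea of tensoring with the almost split sequence of the unit object \cite{Aus}, \cite{AC}. To our knowledge the criterion of Theorem \ref{main1}(b) for $r\geq1$, Theorem \ref{main2}, and parts (b) and (c) of Theorem \ref{main3} are new.

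Section \ref{s:qmf} contains the definitions and the case of lattices with a cusp. Theorem \ref{main1} is proved in Section \ref{s:casimir}, where we also compute the cokernel of $\Lambda$. Sections \ref{s:bundles} and \ref{s:module} prove Theorems \ref{main2} and \ref{main3}, except for the Hecke equivariance. That is treated in Section \ref{s:hecke}, where we also show that at level one it is $\Phi$, and not $P$, that intertwines the Hecke operators.

\subsection{Notation}
\subsubsection{General notation}
\begin{itemize}
\item[---] $\Gamma\subseteq\SL_2(\RR)$ is a lattice, that is, a discrete subgroup of finite covolume.
\item[---] $\uhp$ is the upper half-plane and $d\mu$ is its hyperbolic measure.
\item[---] For $\gamma=\sm abcd$ we put $j=c\tau+d$ and $X=c/j$. Also $Y=1/(\tau-\bar\tau)$.
\item[---] $f^{(i)}=d^if/d\tau^i$ and $(w)_i=w(w+1)\cdots(w+i-1)$.
\end{itemize}

\subsubsection{Vertex algebras}
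\begin{itemize}
\item[---] A \emph{graded $L$-module} is a space $V=\bigoplus_{n\in\ZZ}V_n$, with $\dim V_n<\infty$ and $V_n=0$ for $n\ll0$, together with an operator $L=L(1)$ of degree $-1$. The grading operator is $L(0)$. A QVOA is a graded $L$-module, and we prove all results for arbitrary graded $L$-modules. Tensor products and duals are formed as for Lie algebra representations.
\item[---] $F_nV=\bigoplus_{m\leq n}V_m$, and $V^{(2)}$ is $V$ with $V_n$ placed in weight $2n$.
\item[---] The \emph{Jordan block} $J_{a,b}$ has a basis $v_a,\dots,v_b$ with $\deg v_n=n$, $Lv_n=v_{n-1}$ and $Lv_a=0$. We allow $b=\infty$ and put $J_{a,a-1}=0$. Every finite-dimensional graded $L$-module is a direct sum of Jordan blocks.
\item[---] $K(\gamma,\tau)=e^{-cjL}j^{-2L(0)}=j^{-2L(0)}e^{-XL}$ is the cocycle of \cite{BCFMN}.
\end{itemize}

\subsubsection{Modular forms}
\begin{itemize}
\item[---] A \emph{multiplier system} of weight $k\in\CC$ is a map $\rho\colon\Gamma\to\GL(U)$, with $\dim U<\infty$, such that $j^k\rho(\gamma)$ is a cocycle for the principal branch of $j^k$. It also has weight $k+m$ for all $m\in\ZZ$. For $k\in\ZZ$ it is a representation.
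\item[---] $M=\bigoplus_nM_{2n}$ is the ring of scalar modular forms of even weight on $\Gamma$, and $M_+$ is its ideal of forms of positive weight.
\item[---] $[f,g]_i=\sum_a(-1)^a\binom{i+w-1}{i-a}\binom{i+\ell-1}{a}f^{(a)}g^{(i-a)}$ is the Rankin--Cohen bracket of forms of weights $w$ and $\ell$. It is modular of weight $w+\ell+2i$ \cite{Zag}.
\end{itemize}

\section{QVOA-valued quasi-modular forms}\label{s:qmf}
\subsection{Definition and first properties}
Fix a multiplier system $\rho$ of weight $k$. For $G\colon\uhp\to U\otimes F_NV$ and $\gamma\in\Gamma$ put
\begin{align*}
G|_k\gamma&=\rho(\gamma)^{-1}j^{2L(0)-k}G(\gamma\tau),\\
G\|_k\gamma&=\rho(\gamma)^{-1}j^{-k}K(\gamma,\tau)^{-1}G(\gamma\tau)=e^{XL}(G|_k\gamma).
\end{align*}
Thus $|_k$ acts on the component of degree $n$ as the usual slash operator of weight $k-2n$. For a scalar function $\phi$, with $\phi|_2\gamma=j^{-2}\phi(\gamma\tau)$, we have
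\begin{equation}\label{eq:exp}
(e^{\phi L}G)|_k\gamma=e^{(\phi|_2\gamma)L}(G|_k\gamma).
\end{equation}
Call $G$ \emph{moderate} if, whenever $\sigma\in\SL_2(\RR)$ maps $\infty$ to a cusp, $G(\sigma\tau)$ grows at most polynomially as $\tau\to i\infty$ in each vertical strip. This condition is empty for cocompact $\Gamma$. Products and derivatives of moderate holomorphic functions are moderate.

\begin{dfn}
The space $Q_k(\rho,V)$ consists of the moderate holomorphic functions $G\colon\uhp\to U\otimes F_NV$, for any $N$, such that $G\|_k\gamma=\sum_{i=0}^sX^iQ_i(G)$ for all $\gamma\in\Gamma$, where the $Q_i(G)$ are moderate holomorphic functions independent of $\gamma$. The subspace $M_k(\rho,V)$ is defined by $G\|_k\gamma=G$. We omit $\rho$ when it is trivial, and $V$ when it is $J_{0,0}=\CC$. Finally $M(V)=\bigoplus_nM_{2n}(V)$.
\end{dfn}

For $\SL_2(\ZZ)$ and trivial $\rho$ these are the spaces of \cite{BCFMN}. The $Q_i(G)$ are unique, because $X$ takes infinitely many values at each $\tau$ as $\gamma$ varies. For $f\in Q_w(\rho)$ put $\delta f=Q_1(f)$. By \cite[Lemma 1.1]{Zem} we have $Q_i(f)\in Q_{w-2i}(\rho)$ and $\delta Q_i(f)=(i+1)Q_{i+1}(f)$, so that $f|_w\gamma=e^{X\delta}f$. At level one $\delta=\frac{12}{2\pi i}\partial/\partial E_2$.

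\begin{prop}\label{p:kernel}
We have $Q_k(\rho,V)=\bigoplus_nQ_{k-2n}(\rho)\otimes V_n$, and on this space $G\|_k\gamma=e^{X\Lambda}G$ with $\Lambda=\delta+L$. In particular $M_k(\rho,V)=\ker\Lambda$.
\end{prop}
\begin{proof}
On $F_NV$ the operators $e^{\pm XL}$ are polynomials in $X$. So $G\|_k\gamma$ is a polynomial in $X$ of the required kind exactly when $G|_k\gamma$ is, which gives the decomposition. Then $G\|_k\gamma=e^{XL}e^{X\delta}G$, and $L$ commutes with $\delta$.
\end{proof}

\subsection{Lattices with a cusp}\label{ss:cusp}
If $\Gamma$ has a cusp, there is $\phi\in Q_2$ with $\phi|_2\gamma=\phi+X$ \cite[Proposition 2]{NSZ}. At level one $\phi=\frac{2\pi i}{12}E_2$. As in \cite{BCFMN} and \cite{Zue}, put $P=e^{-\phi L}$. Equation \eqref{eq:exp} gives
\begin{equation}\label{eq:P}
(PG)\|_k\gamma=P(G|_k\gamma).
\end{equation}
Hence $P$ is an isomorphism $\bigoplus_nM_{k-2n}(\rho)\otimes V_n\to M_k(\rho,V)$. It is $M$-linear and preserves components of top degree, so every $f$ lifts.

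\subsection{Cocompact lattices}\label{ss:compact}
Let $\Gamma$ be cocompact. A \emph{bundle} will mean a $\Gamma$-equivariant holomorphic vector bundle of finite rank on $\uhp$. The bundles $\omega$, $E_\rho$ and $\cV$ are defined by the cocycles $j$, $\rho$ and $K$. If $\dim V=\infty$, then $\cV$ and its sections are understood as unions over the $F_NV$.

By Selberg's lemma, $\Gamma$ has a torsion-free normal subgroup $\Gamma'$ of finite index. The cohomology of a bundle is the $\Gamma/\Gamma'$-invariant part of its cohomology on the compact Riemann surface $\Gamma'\backslash\uhp$. Taking invariants is exact, so Dolbeault's theorem and Serre duality hold, with canonical bundle $\omega^2$. Since $\omega^2$ is ample, $H^0(E\otimes\omega^{-2n})=0$ for $n\gg0$, and the forms in $M_+$ have no common zero. Also $M_0=\CC$ and $M_w=0$ for $w<0$.

\section{The Casimir operator and the main Theorem}\label{s:casimir}
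\subsection{The operator $\Omega$}
Put $H=k-2L(0)$, so that $[H,L]=2L$. With $\chi(w)=w(w-2)/4$, define
\[
\Omega=L\frac{d}{d\tau}+\chi(H).
\]

\begin{lem}\label{l:casimir}
For holomorphic $G$ and $\gamma\in\Gamma$ we have $\Omega(G\|_k\gamma)=(\Omega G)\|_k\gamma$. If $\rho$ is trivial, this holds for all $\gamma\in\SL_2(\RR)$.
\end{lem}
\begin{proof}
Let $B=G|_k\gamma$. The chain rule gives $(LG')|_k\gamma=L(B'+XHB)$, so
\[
(\Omega G)\|_k\gamma=e^{XL}\bigl(LB'+XLHB+\chi(H)B\bigr).
\]
Since $X'=-X^2$ and $He^{XL}=e^{XL}(H+2XL)$, we also have
\[
\Omega(e^{XL}B)=e^{XL}\bigl(LB'-X^2L^2B+\chi(H+2XL)B\bigr).
\]
These agree, because $\chi(H+2XL)=\chi(H)+XLH+X^2L^2$.
\end{proof}

Now fix $n$, and put $w=k-2n$ and $\chi_i=\chi(w+2i)$. Let $\cA_s$ be the space of holomorphic functions $\uhp\to U\otimes F_{n-s}V$, and write $G_i$ for the component of $G$ in degree $n-i$. Each $\cA_s$ is stable under $\Omega$ and $\|_k\gamma$, and $\cA_s=0$ for $s\gg0$. We have $\chi_i-\chi_0=i(w+i-1)$, so for $G\in\cA_0$
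\begin{equation}\label{eq:rec}
\bigl((\Omega-\chi_0)G\bigr)_i=LG_{i-1}'+i(w+i-1)G_i.
\end{equation}
In particular
\begin{equation}\label{eq:drop}
(\Omega-\chi_s)\cA_s\subseteq\cA_{s+1}.
\end{equation}

\subsection{The non-critical weights}
\begin{prop}\label{p:phi}
Suppose that $w\notin\ZZ_{\leq0}$. For holomorphic $f\colon\uhp\to U\otimes V_n$ put
\[
\Phi(f)=\sum_{i\geq0}\frac{(-1)^i}{i!\,(w)_i}L^if^{(i)}.
\]
Then $\Phi(f)\|_k\gamma=\Phi(f|_k\gamma)$ for every $\gamma$ as in Lemma \ref{l:casimir}. In particular every $f\in M_w(\rho)\otimes V_n$ lifts.
\end{prop}
\begin{proof}
By \eqref{eq:rec}, $\Phi(f)$ is the unique $G\in\cA_0$ with $G_0=f$ and $\Omega G=\chi_0G$. By Lemma \ref{l:casimir}, $\Phi(f)\|_k\gamma$ satisfies these conditions with $f|_k\gamma$ in place of $f$.
\end{proof}

\subsection{The critical weights}
In this Subsection $\Gamma$ is cocompact, $w=-r$ with $r\in\ZZ_{\geq0}$, and $f\in M_{-r}(\rho)\otimes V_n$. Now $\chi_i=\chi_0$ exactly when $i=0$ or $i=r+1$. Choose $s$ with $\cA_{s+1}=0$ and set
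\[
\Pi_-=\prod_{i=1}^{r}\frac{\Omega-\chi_i}{\chi_0-\chi_i},\qquad
\Pi_+=\prod_{i=r+2}^{s}\frac{\Omega-\chi_i}{\chi_0-\chi_i},\qquad
\Psi=\sum_{i=0}^r\frac{(r-i)!}{i!\,r!}L^if^{(i)}.
\]
The operators $\Pi_\pm$ commute with $\|_k\gamma$ and do not change the component $G_0$. By \eqref{eq:rec}, $\Psi$ is the unique solution modulo $\cA_{r+1}$ of
\begin{equation}\label{eq:psi}
G_0=f,\qquad(\Omega-\chi_0)G\in\cA_{r+1}.
\end{equation}
Hence $\Psi$ is $\Gamma$-invariant modulo $\cA_{r+1}$. The next lemma shows that only one further component matters.

\begin{lem}\label{l:onestep}
The form $f$ lifts if, and only if, there is a holomorphic $z\colon\uhp\to U\otimes V_{n-r-1}$ such that $\Psi+z$ is invariant under $\|_k\gamma$ modulo $\cA_{r+2}$ for all $\gamma\in\Gamma$.
\end{lem}
\begin{proof}
If $G$ is a lift, then so is $\Pi_-G$, and $\Pi_-G$ satisfies \eqref{eq:psi} by \eqref{eq:drop}. So we may take $z=(\Pi_-G)_{r+1}$. Conversely, $\Pi_+$ annihilates $\cA_{r+2}$ by \eqref{eq:drop}. Given $z$, the function $\Pi_+(\Psi+z)$ is therefore exactly invariant, and it lifts $f$.
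\end{proof}

The existence of $z$ is a $\bar\partial$-problem. To solve it we use the identities $Y|_2\gamma=Y-X$, $\partial Y=-Y^2$ and $\bar\partial Y=Y^2$, where $\partial=\partial/\partial\tau$ and $\bar\partial=\partial/\partial\bar\tau$. The Maass operator $R$ acts on smooth forms of weight $\ell$ as $\partial+\ell Y$, and raises the weight by two. Induction on $m$ gives
\begin{equation}\label{eq:maass}
R^mf=\sum_{a=0}^m\binom ma\frac{(r-a)!}{(r-m)!}(-Y)^{m-a}f^{(a)}\qquad(0\leq m\leq r),
\end{equation}
and the same formula holds for any other form of weight $-r$.

\begin{lem}\label{l:integral}
For $g\in M_{-r}(\rho^*)$ the bracket $[f,g]_r$ is constant, and
\[
\int_{\Gamma\backslash\uhp}\langle R^rf,g\rangle\,d\mu=\frac{\mu(\Gamma\backslash\uhp)}{r+1}\,[f,g]_r.
\]
\end{lem}
\begin{proof}
Expand $\sum_{i=0}^r(-1)^i\langle R^{r-i}f,R^ig\rangle$ using \eqref{eq:maass}. The coefficient of $\langle f^{(a)},g^{(b)}\rangle$ is
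\[
\frac{(r-a)!\,(r-b)!}{a!\,b!}(-Y)^{r-a-b}\sum_{i=b}^{r-a}\frac{(-1)^i}{(r-a-i)!\,(i-b)!}.
\]
This is $(-1)^b$ if $a+b=r$, and zero otherwise. Therefore
\begin{equation}\label{eq:RC}
\sum_{i=0}^r(-1)^i\langle R^{r-i}f,R^ig\rangle=[f,g]_r.
\end{equation}
The left side is $\Gamma$-invariant and the right side is holomorphic, so both are constant.

For $0\leq i<r$ the function $\psi=\langle R^{r-i-1}f,R^ig\rangle$ has weight $-2$. The form $Y^2\psi\,d\bar\tau$ is invariant, and its differential is $Y^2R\psi\,d\tau\wedge d\bar\tau$. Since $Y^2d\tau\wedge d\bar\tau$ is a nonzero constant multiple of $d\mu$, Stokes' theorem gives $\int R\psi\,d\mu=0$. But
\[
R\psi=\langle R^{r-i}f,R^ig\rangle+\langle R^{r-i-1}f,R^{i+1}g\rangle.
\]
So the $r+1$ signed terms on the left of \eqref{eq:RC} all have the same integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The first assertion is Proposition \ref{p:kernel}. Part (a) follows from Subsection \ref{ss:cusp} and Proposition \ref{p:phi}.

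For (b), write $G^*=e^{-YL}G$. By \eqref{eq:exp} we have $(G\|_k\gamma)^*=G^*|_k\gamma$. Thus $G\in\cA_0$ is invariant modulo $\cA_{m+1}$ exactly when $G^*_i$ is a smooth form of weight $2i-r$ and multiplier $\rho$ for each $i\leq m$. This is true of $\Psi$ with $m=r$.

Given a smooth function $z\colon\uhp\to U\otimes V_{n-r-1}$, put $u=(\Psi+z)^*_{r+1}=\Psi^*_{r+1}+z$. Since $\bar\partial\Psi^*=-Y^2L\Psi^*$, the function $z$ is holomorphic exactly when
\begin{equation}\label{eq:dbar}
\bar\partial u=-Y^2L\Psi^*_r.
\end{equation}
By Lemma \ref{l:onestep}, $f$ lifts exactly when \eqref{eq:dbar} has a smooth solution $u$ of weight $r+2$ and multiplier $\rho$. Now $Y^2L\Psi_r^*\,d\bar\tau$ is a $(0,1)$-form with values in $E_\rho\otimes\omega^{r+2}\otimes V_{n-r-1}$. By Serre duality it is $\bar\partial$-exact if, and only if,
\[
\int_{\Gamma\backslash\uhp}\langle L\Psi_r^*,g\rangle\,d\mu=0\quad\text{for all }g\in H^0(E_\rho^*\otimes\omega^{-r})=M_{-r}(\rho^*).
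\]
By the definition of $\Psi$ and \eqref{eq:maass},
\[
L\Psi_r^*=\frac{L^{r+1}}{r!}\sum_{i=0}^r\frac{(-Y)^{r-i}f^{(i)}}{i!}=\frac{L^{r+1}R^rf}{(r!)^2}.
\]
So (b) follows from Lemma \ref{l:integral}.

Finally, filter $M_k(\rho,V)$ by conformal degree. The $n$th quotient is the space of those $f$ that lift. In a critical weight this is the kernel of the tensor product of two maps, namely the map $M_{-r}(\rho)\to M_{-r}(\rho^*)^*$ given by the bracket and $L^{r+1}\colon V_n\to V_{n-r-1}$. Its codimension is therefore $m_r(\rho)\dim L^{r+1}V_n$. This proves \eqref{eq:dim}, in which the sums are finite by Subsection \ref{ss:compact}.
\end{proof}

\subsection{The cokernel of the lowering operator}
\begin{cor}
The map $\Lambda\colon Q_k(\rho,V)\to Q_{k-2}(\rho,V)$ is surjective if $\Gamma$ has a cusp. If $\Gamma$ is cocompact, its cokernel has dimension
\[
\sum_{r=2n-k\in\ZZ_{\geq0}}m_r(\rho)\dim\bigl(V_{n-r-1}/L^{r+1}V_n\bigr).
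\]
\end{cor}
\begin{proof}
In the first case $\Lambda P=P\delta$, and $\delta$ has the right inverse $\sum_{i\geq0}\frac{(-1)^i}{(i+1)!}\phi^{i+1}\delta^i$.

In the second case put $m_r=0$ for $r\notin\ZZ_{\geq0}$. By Proposition \ref{p:kernel}, the map $f\mapsto\sum_n(-\delta)^nf\otimes v_n$ identifies $Q_w(\rho)$ with $M_w(\rho,J_{0,\infty})$. So \eqref{eq:dim} gives
\[
\dim Q_w(\rho)=\sum_{n\geq0}\bigl(\dim M_{w-2n}(\rho)-m_{w-2n-2}\bigr).
\]
The cokernel has dimension $\dim M_k(\rho,V)-\dim Q_k(\rho,V)+\dim Q_{k-2}(\rho,V)$, which is therefore
\[
\sum_nm_{k-2n-2}\dim V_n-\sum_{r=2n-k\in\ZZ_{\geq0}}m_r\dim L^{r+1}V_n.
\]
Both sums vanish unless $k\in\ZZ$, in which case we replace $n$ by $k-n-1$ in the first.
\end{proof}

\section{Twisting by a vector bundle}\label{s:bundles}
In this Section $\Gamma$ is cocompact. On finite-dimensional graded $L$-modules, the functor $V\mapsto\cV$ is exact and respects tensor products and duals. Let $\cJ_{a,b}$ be the bundle of $J_{a,b}$. Applying $\Sym^{b-a}$ to the identity
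\[
\sm1{\gamma\tau}01^{-1}\gamma\sm1\tau01=\sm{j^{-1}}00j\sm10X1
\]
shows that
\begin{equation}\label{eq:sym}
\cS_{b-a}\otimes\omega^{a+b}\cong\cJ_{-b,-a}\cong\cJ_{a,b}^*.
\end{equation}

\begin{lem}\label{l:morphism}
Let $V$ and $V'$ be finite-dimensional. A morphism $A\colon\cV\to\cV'$ is the sum of a constant graded map $A_0\colon V\to V'$ commuting with $L$ and of terms that lower the degree.
\end{lem}
\begin{proof}
We have $A\in M_0(\Hom(V,V'))$. A top component of degree $n>0$ would be a form of weight $-2n$, so there is none. The component $A_0$ of degree zero is a form of weight zero, hence constant. Theorem \ref{main1}(b), with $r=0$ and $g=1$, gives $LA_0-A_0L=0$.
\end{proof}

\begin{lem}\label{l:rank}
Let $\cJ=\cJ_{a,b}$ with $a\leq b<\infty$. For any bundle $E$, the natural pairing between $H^0(E\otimes\cJ)$ and $H^0(E^*\otimes\cJ^*)$ has rank $[E:\cJ^*]$.
\end{lem}
\begin{proof}
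The pairing sends $\alpha\colon\cJ^*\to E$ and $\beta\colon E\to\cJ^*$ to $\tr(\beta\alpha)$. By Lemma \ref{l:morphism}, $(\beta\alpha)_0$ is a scalar, namely $\tr(\beta\alpha)/(b-a+1)$. Given $\alpha_1,\dots,\alpha_m$ and $\beta_1,\dots,\beta_m$, the composite $(\cJ^*)^{\oplus m}\to E\to(\cJ^*)^{\oplus m}$ is invertible exactly when its component of degree zero is. This happens exactly when the matrix $(\tr(\beta_p\alpha_q))$ is nonsingular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The bundle $\cS_r\otimes\omega^{2n-r}$ contains $\omega^{2n}$, and $H^0(E\otimes\omega^{-2n})=0$ for $n\gg0$. So neither side changes if we replace $V$ by a large truncation, and we may assume that $\dim V<\infty$. Put
\[
d(V)=\sum_nh^0(E\otimes\omega^{-2n})\dim V_n-h^0(E\otimes\cV).
\]
This is additive in direct sums. In view of \eqref{eq:sym}, we must prove that
\begin{equation}\label{eq:block}
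d(J_{A,B})=\sum_{A<a\leq b\leq B}[E:\cJ_{a,b}^*].
\end{equation}

Consider the extension $0\to\omega^2\to\cJ_{-1,0}\to\cO\to0$. Its class in $H^1(\omega^2)\cong\CC$ is nonzero, since $v_0$ does not lift by Theorem \ref{main1}(b). Tensor the extension with a bundle $E'$. The connecting map
\[
H^0(E')\to H^1(E'\otimes\omega^2)=H^0(E'^*)^*
\]
is the cup product with this class, so it is a nonzero multiple of the natural pairing. For $E'=E\otimes\cJ_{a,b}$ it has rank $[E:\cJ_{a,b}^*]$ by Lemma \ref{l:rank}. The Clebsch--Gordan rule gives $J_{a,b}\otimes J_{-1,0}\cong J_{a-1,b}\oplus J_{a,b-1}$. Hence
\begin{equation}\label{eq:mesh}
d(J_{a-1,b})+d(J_{a,b-1})-d(J_{a,b})-d(J_{a-1,b-1})=[E:\cJ_{a,b}^*]\qquad(a\leq b).
\end{equation}
The right side of \eqref{eq:block} satisfies the same recursion, by inclusion and exclusion. Both sides of \eqref{eq:block} vanish for $B\leq A$, so \eqref{eq:block} follows by induction on $B-A$.

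For the last assertion take $E=E_\rho\otimes\omega^r$. By \eqref{eq:dim}, $d(J_{A,B})$ is the sum of $m_{b-a}(\rho)$ over $A<a\leq b\leq B$ with $a+b=r$. So \eqref{eq:mesh} with $(a,b)=(0,r)$ reads $m_r(\rho)=[E_\rho\otimes\omega^r:\cS_r\otimes\omega^r]=[E_\rho:\cS_r]$.
\end{proof}

\section{$M(V)$ qua $M$-module}\label{s:module}
In this Section $\Gamma$ is cocompact, $\rho$ is trivial and all weights are even.

\subsection{The isomorphism $\Phi$}
We prove Theorem \ref{main3}(a), leaving Hecke operators to Section \ref{s:hecke}. By Theorem \ref{main1}, the elements of $M\otimes V_n$ that lift are those of $(1\otimes\ker L|_{V_n})\oplus(M_+\otimes V_n)$. The map $\Phi$ provides a lift of each, by Propositions \ref{p:kernel} and \ref{p:phi}. So $\Phi$ is bijective, by induction on the conformal degree.

Put $\kappa=w+\ell$. On each side of \eqref{eq:product}, the coefficient of $L^Nv$ is a combination of the products $f^{(a)}g^{(N-a)}$ with constant coefficients. It therefore suffices to compare these coefficients for $f=e^{x\tau}$ and $g=e^{(1-x)\tau}$. By the Leibniz rule $[f,g]_i=q_i(x)e^\tau$, where
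\[
q_i(x)=\frac{x^{1-w}(1-x)^{1-\ell}}{i!}\frac{d^i}{dx^i}\Bigl(x^{i+w-1}(1-x)^{i+\ell-1}\Bigr)
\]
is a Jacobi polynomial of degree $i$ with leading coefficient $(-1)^i(\kappa+i-1)_i/i!$. The identity to be proved becomes
\begin{equation}\label{eq:jacobi}
\frac{x^N}{N!\,(w)_N}=\sum_{i=0}^N\frac{(-1)^iq_i(x)}{(w)_i\,(\kappa+i-1)_i\,(N-i)!\,(\kappa+2i)_{N-i}}.
\end{equation}
Use the inner product with weight $x^{w-1}(1-x)^{\ell-1}$ on $[0,1]$. Integration by parts gives $(x^N,q_i)=(-1)^i\binom Ni\mathrm{B}(N+w,i+\ell)$, where $\mathrm B$ is the beta function. So the $q_i$ are orthogonal, and $(q_i,q_i)=\mathrm{B}(i+w,i+\ell)(\kappa+i-1)_i/i!$. The quotient of these two beta values is $(w+i)_{N-i}/(\kappa+2i)_{N-i}$, and \eqref{eq:jacobi} is the resulting orthogonal expansion. \qed

\subsection{Homomorphisms}
\begin{lem}\label{l:hom}
Let $\dim V<\infty$. Every weight-preserving $M$-linear map $\psi\colon M(V)\to M(V')$ is induced by a unique $A\in M_0(\Hom(V,V'))$.
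\end{lem}
\begin{proof}
Let $0\neq f\in M_w$ with $w>0$. The meromorphic function $\phi=f'/(wf)$ satisfies $\phi|_2\gamma=\phi+X$, so \eqref{eq:P} holds for $e^{-\phi L}$. Choose $d$ with $L^dV=0$ and a homogeneous basis $u_i$ of $V$. Then $B_i=f^de^{-\phi L}u_i$ lies in $M(V)$, and the $B_i(\tau)$ form a basis of $V$ wherever $f(\tau)\neq0$. For $G\in M(V)$ we have $f^de^{\phi L}G=\sum g_iu_i$ with $g_i\in M$, and hence $f^{2d}G=\sum g_iB_i$.

On the set $f\neq0$, define $A$ by $AB_i=\psi(B_i)$. Then $AG=\psi(G)$ there for every homogeneous $G$, and this property determines $A$. The forms $f$ have no common zero, so these functions glue to a holomorphic function $A$ on $\uhp$. The transformation laws of $B_i$ and $\psi(B_i)$ show that $A$ is modular of weight zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(b)]
Apply Lemmas \ref{l:hom} and \ref{l:morphism} to the restrictions of a graded homomorphism $\psi\colon M(V)\to M(V')$ to the submodules $M(F_NV)$. The resulting maps $A_0$ are compatible, and they define a graded map $\psi_0\colon V\to V'$ commuting with $L$. The assignment $\psi\mapsto\psi_0$ respects composition and identities. So $M(V)\cong M(V')$ implies $V\cong V'$, and the converse is clear.

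If $L=0$, then $M(V)=M\otimes V^{(2)}$ is free. If $M(V)$ is free, then it has a homogeneous basis, because its grading is bounded below. Thus $M(V)\cong M(V')$ for some $V'$ on which $L=0$, and so $L=0$ on $V$.
\end{proof}

Put $N_r=M(J_{0,r})$. This is a finitely generated module of rank $r+1$, since it is an iterated extension of shifts of $M$ and $M_+$.

\begin{cor}\label{c:Nr}
The graded module $N_r$ is indecomposable, and $\Hom_M(N_r,M)\cong N_r$ up to a shift.
\end{cor}
\begin{proof}
If $\psi$ is a graded idempotent, then $\psi_0$ is the scalar $0$ or $1$. So one of $\psi$ and $1-\psi$ lowers the conformal degree, and it is therefore zero. Lemma \ref{l:hom}, applied to all one-dimensional $V'$, gives $\Hom_M(N_r,M)\cong M(J_{0,r}^*)\cong M(J_{-r,0})$.
\end{proof}

\subsection{Generators and relations}
In Hilbert series we let $t^n$ record weight $2n$. Let $b_i(t)$ and $\beta_i(t)$ be the Hilbert series of $\Tor_i^M(\CC,\CC)$ and $\Tor_i^M(M(V),\CC)$, and put
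\[
e=b_1(1)=\dim M_+/M_+^2,\qquad\lambda_s(t)=\sum_n\dim(L^sV_n)\,t^n.
\]
We will use the following facts from commutative algebra, in their graded form.
\begin{enumerate}
\item[(i)] The ring $M$ is a two-dimensional normal Gorenstein domain, with $a$-invariant $1$ when graded by half the weight \cite{Wat}. Hence $e\geq3$. If $e=3$, then $M=\CC[x_1,x_2,x_3]/(p)$, where $x_i$ has weight $2a_i$ and $p$ has weight $2D$ with $D=a_1+a_2+a_3+1$.
\item[(ii)] We have $b_i(1)\geq\binom ei+\binom e{i-2}+\cdots$. If $e=3$, then $\sum_ib_i(t)z^i$ is equal to $\prod_{l=1}^3(1+t^{a_l}z)/(1-t^Dz^2)$ \cite{Tate}.
\item[(iii)] Over a Gorenstein ring, dualizing is exact on maximal Cohen--Macaulay (MCM) modules, and the minimal syzygy of an indecomposable non-free MCM module is again such a module \cite{Her}.
\item[(iv)] Over a hypersurface ring, the total Betti numbers of an MCM module without free summands are all equal \cite{Eis}.
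\end{enumerate}
For $i\geq1$ define $\eta_i=t^{iD/2-1}$ if $e=3$ and either $i$ is even or $p$ contains a quadratic monomial. In all other cases put $\eta_i=0$. The next theorem contains Theorem \ref{main3}(c), since $\Tor_i^M(M_+,\CC)=\Tor_{i+1}^M(\CC,\CC)$.

\begin{thm}\label{t:betti}
For every cocompact lattice and every $V$,
\[
\beta_0=\lambda_0-\lambda_1+b_1\lambda_1-\eta_1\lambda_2,\qquad
\beta_i=b_{i+1}\lambda_1-(\eta_i+\eta_{i+1})\lambda_2\quad(i\geq1).
\]
\end{thm}
\begin{proof}
\emph{Step 1: reduction to syzygy bundles.}
Let $T_\bullet$ be the minimal graded free resolution of $\CC$, and let $Z_i$ be the image of $T_i\to T_{i-1}$. The same matrices of modular forms define a complex of bundles $\cT_\bullet$, in which a generator of weight $2s$ contributes $\omega^{-2s}$. For any nonzero homogeneous $f\in M_+$ the complex $T_\bullet[1/f]$ is split exact, so $\cT_\bullet$ is exact on every fiber. Let $\cZ_i$ be the image of $\cT_i\to\cT_{i-1}$. Then $\cZ_1=\cO$, and $Z_i=\bigoplus_mH^0(\cZ_i\otimes\omega^{2m})$ for $i\geq2$ by left exactness.

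For a bundle $E$ put $\Sigma_V(E)=\sum_mh^0(E\otimes\cV\otimes\omega^{2m})t^m$. Theorem \ref{main2} and \eqref{eq:sym} give
\[
\Sigma_V(E)=\lambda_0\Sigma_\CC(E)-\Delta(E),\qquad\Delta(E)=\sum_{s\in\ZZ}\sum_{r\geq0}[E:\cJ_{s,s+r}]\,t^s\lambda_{r+1}.
\]
By \eqref{eq:zue} we have $\Delta(\cT_i)=b_i\lambda_1$ and $\Delta(\cZ_1)=\lambda_1$. The $i$th term of the complex $M(V)\otimes_MT_\bullet$ has Hilbert series $\Sigma_V(\cT_i)$, and its cycles have Hilbert series $\Sigma_V(\cZ_{i+1})$. So
\[
\beta_i=\Sigma_V(\cZ_{i+1})-\Sigma_V(\cT_{i+1})+\Sigma_V(\cZ_{i+2}).
\]
For $V=\CC$ this is the Kronecker symbol $\delta_{i,0}$. Therefore
\begin{equation}\label{eq:betti}
\beta_i=\delta_{i,0}\lambda_0+b_{i+1}\lambda_1-\Delta(\cZ_{i+1})-\Delta(\cZ_{i+2}).
\end{equation}
It remains to prove that $\Delta(\cZ_{i+1})=\eta_i\lambda_2$ for $i\geq1$.

\emph{Step 2: the syzygies are indecomposable.}
Each $N_r$ is a dual by Corollary \ref{c:Nr}, so it is MCM. In the exact sequence
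\[
0\to Mv_0\to N_1\to M_+v_1\to0
\]
the element $v_0$ has least weight, so it is a minimal generator of $N_1$. Thus $N_1$ has $e+1$ minimal generators and the same minimal syzygy as $M_+v_1$. Up to a shift, $Z_{i+1}$ is therefore the $i$th syzygy of $N_1$ for $i\geq1$. By (iii) and Corollary \ref{c:Nr} it is indecomposable and not free. Consequently, if $\cJ_{s,s+r}$ is a summand of $\cZ_{i+1}$, then $Z_{i+1}$ is a shift of $N_r$, we have $r\geq1$, and $\cZ_{i+1}\cong\cJ_{s,s+r}$ by comparing ranks.

\emph{Step 3: the case $e\geq4$.}
Suppose that such a summand exists for some $i\geq1$, and choose $i$ and the summand so that $r$ is least. Take $V=J_{0,r}$. Then $\lambda_m=0$ for $m>r$, so $\Delta(\cZ_l)=0$ for all $l\geq2$. By \eqref{eq:betti}, the $i$th total Betti number of $N_r$ is $r\,b_{i+1}(1)$. By (ii) this is at least $\min\{1+\binom e2,\ e+\binom e3\}$, which exceeds $e+1$.

On the other hand, up to shifts there is an exact sequence
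\[
0\to N_r\to C_{i-1}\to\cdots\to C_0\to N_1\to0
\]
with each $C_l$ free. Its dual is exact, and exhibits $N_1$ as an $i$th syzygy of $N_r$. So the $i$th total Betti number of $N_r$ is at most $e+1$. This contradiction shows that $\Delta(\cZ_{i+1})=0$ for all $i\geq1$ and all $V$.

\emph{Step 4: the case $e=3$.}
By (ii), for $i\geq2$ the bundle $\cT_i$ has rank $4$ and determinant $\omega^{-2((2i-1)D-2)}$. By induction, $\cZ_{i+1}$ has rank $2$ and determinant $\omega^{-2(iD-1)}$ for $i\geq1$. The determinant of $\cJ_{s,s+1}$ is $\omega^{-2(2s+1)}$. So Step 2 gives
\[
\Delta(\cZ_{i+1})=\epsilon_i\,t^{iD/2-1}\lambda_2,
\]
where $\epsilon_i\in\{0,1\}$ is independent of $V$. By \eqref{eq:betti}, the total Betti numbers of $N_2$ are $7-\epsilon_1$ in degree zero and $8-\epsilon_i-\epsilon_{i+1}$ in degree $i\geq1$. They are all equal by (iv). Hence $\epsilon_i=1$ for even $i$, and $\epsilon_i=\epsilon_1$ for odd $i$.

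To find $\epsilon_1$, use the sequence $0\to N_1\to N_2\to M_+v_2\to0$. Its outer terms have four and three generators, so $\epsilon_1$ is the rank of the connecting map
\[
\Tor_1^M(M_+v_2,\CC)\to N_1/M_+N_1=\CC v_0\oplus(M_+/M_+^2)v_1.
\]
The source is spanned by the three Koszul relations and one relation coming from $p$. The last has weight $2D+4$, which is too large for the target. A Koszul relation maps to the class of an element such as $x_2\Phi(x_1\otimes v_2)-x_1\Phi(x_2\otimes v_2)$, in which the coefficient of $v_1$ is $[x_1,x_2]_1/(4a_1a_2)$. So $\epsilon_1=1$ exactly when some entry of
\[
\xi=\bigl([x_2,x_3]_1,\ [x_3,x_1]_1,\ [x_1,x_2]_1\bigr)
\]
lies outside $M_+^2$.

Now $\xi$ is the cross product of the vectors $(2a_lx_l)_l$ and $(x_l')_l$, and it is nonzero because $M$ has dimension two. Both vectors are orthogonal to $\nabla p$, by Euler's identity and the chain rule. Hence $\xi=u\nabla p$ for some nonzero $u$ in the fraction field of $M$, and $u$ has weight zero because $D=a_1+a_2+a_3+1$. Since $M$ is normal, $\nabla p$ vanishes only at the vertex of $\operatorname{Spec}M$, and so $u\in M_0=\CC$. Thus $\epsilon_1=1$ exactly when some partial derivative of $p$ has a linear term, that is, when $p$ contains a quadratic monomial.
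\end{proof}

\begin{rmk}
The module $N_1$ is the fundamental module of $M$ in the sense of Auslander \cite{Aus}. The equality $\epsilon_2=1$ says that for a hypersurface it is the third syzygy of $\CC$, a result of Yoshino and Kawamoto \cite{YK}.
\end{rmk}

\section{Hecke operators}\label{s:hecke}
\subsection{Equivariance of $\Phi$}
We keep $\rho$ trivial and $k$ even. Let $\alpha\in\SL_2(\RR)$ commensurate $\Gamma$, and write $\Gamma\alpha\Gamma=\bigsqcup_i\Gamma\alpha_i$. The associated Hecke operator on $M_k(V)$ is $T_\alpha G=\sum_iG\|_k\alpha_i$. Proposition \ref{p:phi} gives
\begin{equation}\label{eq:hecke}
T_\alpha\Phi(f\otimes v)=\Phi(T_\alpha f\otimes v)
\end{equation}
for $f\in M_+$. If $v\in V_n$ and $Lv=0$, then $v\|_{2n}\gamma=v$ for all $\gamma\in\SL_2(\RR)$, so \eqref{eq:hecke} also holds for $f=1$. This completes the proof of Theorem \ref{main3}. In particular, the eigensystems in $M_k(V)$ on a compact Shimura curve are those of the scalar forms of weight $k-2n>0$, each repeated $\dim V_n$ times, and that of the constant function, repeated $\dim\ker L|_{V_{k/2}}$ times.

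\subsection{Level one revisited}
Let $\Gamma=\SL_2(\ZZ)$ and $\phi=\frac{2\pi i}{12}E_2$. The operator $T_m'$ of \cite{BCFMN} is $G\mapsto m^{k/2-1}\sum G\|_k\alpha$, where $\alpha$ runs over the matrices $m^{-1/2}\sm ab0d$ with $ad=m$ and $0\leq b<d$. For these matrices $X=0$. So $T_m'$ acts on the component of degree $n$ as $m^nT_m$, where $T_m$ is the classical operator of weight $k-2n$. Extend $\Phi$ to all of $M\otimes V^{(2)}$ by
\[
\Phi(1\otimes v)=v+\sum_{i\geq1}\frac{(-1)^i}{i!\,(i-1)!}\phi^{(i-1)}L^iv.
\]

\begin{thm}\label{t:levelone}
The map $\Phi\colon M\otimes V^{(2)}\to M(V)$ is an isomorphism of graded spaces, and $T_m'\Phi=\Phi\,m^{L(0)}T_m$ for all $m\geq1$.
\end{thm}
\begin{proof}
Let $v\in V_n$, and use the operators of Section \ref{s:casimir} with $k=2n$ and $r=0$, so that $\chi_0=0$. By \eqref{eq:rec} we have $\Omega Pv\in\cA_2$. Hence the modular form $G=\Pi_+Pv$ satisfies $\Omega G=0$. Since $\Pi_+-1$ is divisible by $\Omega$, we also have $G\equiv v-\phi Lv$ modulo $\cA_2$. Now \eqref{eq:rec} gives $G=\Phi(1\otimes v)$. So $\Phi$ lifts every element of $M\otimes V_n$, and it is an isomorphism.

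On $M_+\otimes V^{(2)}$ the Hecke relation follows from Proposition \ref{p:phi}. For the remaining forms, recall that $T_m1=m^{-1}\sigma_1(m)$, $T_mE_2=\sigma_1(m)E_2$ and $T_m(f')=m(T_mf)'$. So $T_m'$ multiplies every component of $\Phi(1\otimes v)$ by $m^{n-1}\sigma_1(m)$. This is also the eigenvalue of $m^{L(0)}T_m$ on $1\otimes v$.
\end{proof}

\begin{rmk}
Theorem 8.3 of \cite{BCFMN}, in the version of January 2026, asserts the same Hecke relation with $P$ in place of $\Phi$. That relation fails in general. In the rank one Heisenberg VOA take $v=h(-2)\mathbf 1$, so that $L(1)v=2h$ and
\[
P(E_4\otimes v)=E_4v-\tfrac{\pi i}{3}E_2E_4h.
\]
The operator $T_2'$ multiplies the constant terms of the two components by $4\sigma_3(2)=36$ and $2\sigma_5(2)=66$. So $P(E_4\otimes v)$ is not an eigenform, although $E_4\otimes v$ is. Theorem \ref{t:levelone} confirms the list of eigensystems in \cite{BCFMN} and supplies the eigenforms.
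\end{rmk}

\begin{thebibliography}{99}
\bibitem{Aus} M. Auslander, \emph{Rational singularities and almost split sequences}, Trans. Amer. Math. Soc. 293 (1986), 511--531.
\bibitem{AC} M. Auslander and J. F. Carlson, \emph{Almost-split sequences and group rings}, J. Algebra 103 (1986), 122--140.
\bibitem{BCFMN} D. Barake, O. Chuchman, C. Franc, G. Mason and B. Nasserden, \emph{Vertex operator algebra bundles on modular curves and their associated modular forms}, arXiv:2601.10686.
\bibitem{CMZ} P. B. Cohen, Yu. Manin and D. Zagier, \emph{Automorphic pseudodifferential operators}, in: Algebraic Aspects of Integrable Systems, Birkh\"auser, 1997, 17--47.
\bibitem{Eis} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980), 35--64.
\bibitem{FBZ} E. Frenkel and D. Ben-Zvi, \emph{Vertex Algebras and Algebraic Curves}, 2nd ed., Amer. Math. Soc., 2004.
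\bibitem{Her} J. Herzog, \emph{Ringe mit nur endlich vielen Isomorphieklassen von maximalen, unzerlegbaren Cohen-Macaulay-Moduln}, Math. Ann. 233 (1978), 21--34.
\bibitem{KS} M. Kuga and G. Shimura, \emph{On vector differential forms attached to automorphic forms}, J. Math. Soc. Japan 12 (1960), 258--270.
\bibitem{Lan} D. Lanphier, \emph{Combinatorics of Maass--Shimura operators}, J. Number Theory 128 (2008), 2467--2487.
\bibitem{NSZ} K. Nagatomo, Y. Sakai and D. Zagier, \emph{Modular linear differential operators and generalized Rankin-Cohen brackets}, arXiv:2210.10686.
\bibitem{OA} N. Ouled Azaiez, \emph{The ring of quasimodular forms for a cocompact group}, J. Number Theory 128 (2008), 1966--1988.
\bibitem{Tate} J. Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. 1 (1957), 14--27.
\bibitem{Wat} K. Watanabe, \emph{Some remarks concerning Demazure's construction of normal graded rings}, Nagoya Math. J. 83 (1981), 203--211.
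\bibitem{YK} Y. Yoshino and T. Kawamoto, \emph{The fundamental module of a normal local domain of dimension 2}, Trans. Amer. Math. Soc. 309 (1988), 425--431.
\bibitem{Zag} D. Zagier, \emph{Modular forms and differential operators}, Proc. Indian Acad. Sci. Math. Sci. 104 (1994), 57--75.
\bibitem{Zem} S. Zemel, \emph{On quasi-modular forms, almost holomorphic modular forms, and the vector-valued modular forms of Shimura}, arXiv:1307.1997.
\bibitem{Zue} A. Zuevsky, \emph{Vertex operator algebra bundles on Riemann surfaces of higher genus and automorphic forms for Fuchsian groups}, arXiv:2607.10483.
\end{thebibliography}
\end{document}
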